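\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\RND}{\mathrm{RND}}
\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\Hom}{\operatorname{Hom}\nolimits}
\newcommand{\Tor}{\operatorname{Tor}\nolimits}
\newcommand{\im}{\operatorname{im}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{The smallest maximal spaces of non-invertible matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

Let $m_n$ be the least dimension of a vector space of non-invertible
$n\times n$-matrices that is maximal with respect to inclusion. Draisma
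proved that in characteristic zero $m_n\leq 8$ for infinitely many $n$,
and asked for the lower and the upper limit of this sequence. I show
that both are $4$: over any infinite field, $m_n=4$ for all $n\geq 25$.

The lower bound holds because a matrix space of dimension at most three
and of generic rank at least three can always be enlarged without raising
its rank. The four-dimensional examples are built from two determinantal
curves and a finite set of points in projective three-space.

\section{Results} \label{sec:Results}

Let $V$ be a vector space of dimension $n$ over a field $K$. The {\em
rank} of a subspace $\cA\subseteq\End(V)$ is the largest rank attained
on $\cA$, and $\cA$ is {\em rank-critical} if every strictly larger
subspace has larger rank. The rank-critical spaces of rank $n-1$ are the
{\em maximal singular spaces}. We write $m_n$ for the least dimension of
such a space.

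\begin{thm} \label{thm:Main}
If $K$ is infinite, then $m_n=4$ for all $n\geq 25$, and also for $n=22$.
\end{thm}

This answers the third question at the end of \cite{Draisma06}. The lower
bound is a special case of the following theorem, which puts no condition
on the corank.

\begin{thm} \label{thm:Lower}
A rank-critical subspace of $\End(V)$ of rank $r$, where $3\leq r<|K|$,
has dimension at least $4$.
\end{thm}

For the upper bound we use Draisma's space of {\em rank-neutral
directions} of a space $\cA$ of rank $r$,
\[ \RND(\cA):=\{B\in\End(V)\mid B\ker A\subseteq\im A
   \text{ for all $A\in\cA$ of rank } r\}. \]
By \cite[Proposition 3]{Draisma06}, if $|K|>r$, then
$\cA\subseteq\RND(\cA)$, and equality implies that $\cA$ is rank-critical.
Theorem \ref{thm:Main} therefore follows from Theorem \ref{thm:Lower} and
the next proposition.

\begin{prop} \label{prop:Upper}
Let $K$ be infinite, and let $n\geq 25$ or $n=22$. Then $\End(V)$ has a
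subspace $\cA$ of rank $n-1$ and dimension at most $4$ with
$\RND(\cA)=\cA$.
\end{prop}

\begin{cor} \label{cor:AllRanks}
If $K$ is infinite and $n>r\geq 24$, then the least dimension of a
rank-critical subspace of $\End(V)$ of rank $r$ is $4$.
\end{cor}

Theorem \ref{thm:Lower} is proved in Section \ref{sec:Lower}. Section
\ref{sec:Curves} studies a space of rectangular matrices attached to two
curves. Section \ref{sec:Construction} turns it into a space of square
matrices, and proves Proposition \ref{prop:Upper} and Corollary
\ref{cor:AllRanks}. For $5\leq n\leq 24$, $n\neq 22$, I have not
determined $m_n$; see Section \ref{sec:Conclusion}.

\section{Introduction and Motivation}

Fillmore, Laurie, and Radjavi \cite{Fillmore85} asked whether $m_n<n$ can
occur. The following examples describe what was known about the upper
bound.

\begin{ex} \label{ex:Skew}
For odd $n\geq 3$ and $|K|\geq 3$, the skew-symmetric matrices form a
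maximal singular space \cite{Fillmore85}. The case $n=3$ shows that the
hypothesis $r\geq 3$ in Theorem \ref{thm:Lower} is needed.
\end{ex}

\begin{ex} \label{ex:Pare}
Given skew-symmetric $n\times n$-matrices $A_1,\ldots,A_n$, the matrices
$(A_1x\,|\cdots|\,A_nx)$ with $x\in K^n$ form a singular space. This
construction is attributed to Par\'e in \cite{Fillmore85}, where the space
is shown to be maximal for suitable $A_i$. Hence, over an infinite field,
$4\leq m_n\leq n$ for all $n\geq 4$ by Theorem \ref{thm:Lower}. In
particular, $m_4=4$.
\end{ex}

\begin{ex} \label{ex:Sl3}
In characteristic zero, the image of $\mathfrak{sl}_3$ acting on ternary
forms of degree $3e$ is maximal singular \cite[Theorem 1]{Draisma06}. So
$m_n\leq 8$ when $n=\binom{3e+2}{2}$.
\end{ex}

As for the lower bound, singular pencils are never maximal when
$|K|\geq n>2$, so that $3\leq\liminf m_n\leq 8$ in characteristic zero;
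see \cite{Draisma06}. I know of no later improvement of either inequality,
and of no earlier proof that the sequence $m_n$ is bounded.

Rank-critical spaces are called {\em unliftable} by Eisenbud and Harris
\cite{Eisenbud88}. They belong to the classification theory of spaces of
small rank, which Huang and Landsberg \cite{Huang23} have carried to rank
four. Li and Qiao \cite{Li17} refined Draisma's criterion to a necessary
and sufficient one, and Dole\v{z}\'alek, Pielasa, and Wu
\cite{Dolezalek26} adapted it to degeneracy loci.

Two earlier ideas are close to the proofs below. First, Landsberg and
Manivel \cite[Section 4.2]{Landsberg22} enlarge the equivariant space
$U\subseteq\Hom(S_2U,S_{21}U)$ by an explicit matrix. For $\dim U=3$ their
matrix is an instance of the matrix $B$ in Section
\ref{sec:Lower}.\footnote{The summary closing that section of the arXiv
version lists the case $\dim U=3$ as rank-critical. This conflicts with
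the proposition proved earlier in the same section, and with the argument
given here.} Second, Eisenbud and Harris \cite{Eisenbud88} observed that
linear syzygies of projective curves give spaces of bounded rank. Our
examples are of this kind. The task is to choose the curve and the
syzygies so that the matrices are square and no fifth variable can be
added.

\section{Enlarging three-dimensional spaces} \label{sec:Lower}

\begin{proof}[Proof of Theorem \ref{thm:Lower}]
Suppose that $\cA$ is rank-critical of rank $r$ and is spanned by
$A_0,A_1,A_2$, where $A_0$ has rank $r$. Then $\cA\neq\End(V)$, so
$n>r\geq 3$. Put
\[ A:=y_0A_0+y_1A_1+y_2A_2, \]
a matrix over $L:=K(y_0,y_1,y_2,t)$. Its minors of size $r+1$ are forms of
degree at most $|K|$ that vanish on $K^3$, so they are zero. Thus $A$ has
rank $r$. By rank-criticality, any $B\in\End(V)$ for which $A+tB$ has rank
at most $r$ lies in $\cA$.

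If $\cA$ annihilated $\ker A_0$, then it would contain all maps that do
so, and these form a space of dimension $rn>3$. So there is a
$v\in\ker A_0$ with $\cA v\neq 0$. Dually, there is a $w\in V^*$ with
$wA_0=0$ and $w\cA\neq 0$. For $i=1,2$ set
\[ c_i:=A_iv\in V,\qquad \phi_i:=wA_i\in V^*. \]
Since $A_i\in\RND(\cA)$, we have $\phi_i(v)=wA_iv=0$.

Suppose that $c_1,c_2$ span a line $Kc$. Then $c\in\im A$, so $A+t\,c\phi$
has rank at most $r$ for every $\phi\in V^*$. This gives
$\dim\cA\geq n>3$. Hence $c_1,c_2$ are linearly independent, and dually
so are $\phi_1,\phi_2$. The matrix
\[ B:=c_1\phi_2-c_2\phi_1 \]
therefore has rank $2$, and $Bv=0$. The elements of $\cA$ that annihilate
$v$ are the multiples of $A_0$, which have rank $0$ or $r$. So
$B\notin\cA$.

Now let $u\in\ker A\subseteq L\otimes V$, and put
$\kappa(u):=\phi_2(u)/y_1$. From $0=wAu=y_1\phi_1(u)+y_2\phi_2(u)$ we get
$\phi_1(u)=-y_2\kappa(u)$. Hence
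\[ Bu=\kappa(u)(y_1c_1+y_2c_2)=\kappa(u)Av, \]
and therefore
\[ (A+tB)\bigl(u-t\kappa(u)v\bigr)=0. \]
The linear map $u\mapsto u-t\kappa(u)v$ is injective on $\ker A$, because
$Av\neq 0$. So $A+tB$ has rank at most $r$, which contradicts
$B\notin\cA$.
\end{proof}

\section{The linear syzygies of two curves} \label{sec:Curves}

In this section $K$ is algebraically closed. Let $X:=K^4$, let
$S=\bigoplus_d S_d$ be the ring of polynomial functions on $X$, and let
$\PP^3$ be the space of lines in $X$. Take vector spaces $E,E',F,F'$ of
dimensions $4,3,l+1,l$, and linear maps
\[ P:X\to\Hom(E,E'),\qquad Q:X\to\Hom(F,F'). \]
Let $\lambda\in E\otimes S_3$ and $\mu\in F\otimes S_l$ be the vectors of
signed maximal minors of $P$ and $Q$. Their entries generate ideals
$I_1,I_2$, which define subschemes $Y_1,Y_2$ of $\PP^3$. {\em We assume
that $Y_1$ and $Y_2$ are disjoint and have dimension one.}

We use the following consequences of the Hilbert--Burch theorem
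\cite[Theorem 20.15]{Eisenbud95}. The ring $S/I_1$ is Cohen--Macaulay of
dimension $2$, so $S_d\to H^0(\cO_{Y_1}(d))$ is onto for all $d$. The
transpose of $P$ resolves $I_1$. As a map of free $S$-modules, $P$ has
kernel $S\lambda$, and its cokernel is a Cohen--Macaulay module of
dimension $2$ annihilated by $I_1$. The same holds for $Q$.

Set $a:=l+3$, $Y:=Y_1\cup Y_2$, $I:=I_1\cap I_2$, and
$v:=\lambda\otimes\mu$. Consider the complex
\[ G_0:=E\otimes F\xrightarrow{\ \Phi(x)\ }
   G_1:=(E'\otimes F)\oplus(E\otimes F')\xrightarrow{\ \Psi(x)\ }
   G_2:=E'\otimes F', \]
where
\[ \Phi(x):=\bigl(P(x)\otimes 1,\,1\otimes Q(x)\bigr),\qquad
   \Psi(x)(g,h):=(1\otimes Q(x))g-(P(x)\otimes 1)h. \]
The three spaces have dimensions $4l+4$, $7l+3$, and $3l$. For $x\neq 0$
one of $P(x),Q(x)$ is surjective, so $\Psi(x)$ is surjective. Outside $Y$
the kernel of $\Phi(x)$ is $Kv(x)$.

\begin{lm} \label{lm:Resolution}
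We have $I_{a-1}=0$, the entries of $v$ form a basis of $I_a$, and the map
$S_{a-1}\to H^0(\cO_Y(a-1))$ is surjective.
\end{lm}

\begin{proof}
The module $S/I_1$ has a free resolution of length $2$, and $S/I_2$ has
depth $2$. The modules $\Tor_i(S/I_1,S/I_2)$ have finite length, so they
vanish for $i>0$ by the acyclicity lemma \cite[Lemma 20.11]{Eisenbud95}.
Hence $I=I_1I_2\cong I_1\otimes_S I_2$. The tensor product of the
resolutions of $I_1$ and $I_2$ is then a resolution
\[ 0\to S(-a-2)^{3l}\to S(-a-1)^{7l+3}\to S(-a)^{4l+4}\to I\to 0. \]
This gives the first two statements. It also gives
$H^1(\mathcal{I}_Y(a-1))=0$, and hence the third.
\end{proof}

The next lemma says that all rank-neutral directions of $\Phi$ come from
varying $P$ and $Q$.

\begin{lm} \label{lm:Flex}
If $B\in\Hom(G_0,G_1)$ satisfies $\Psi Bv=0$, then
$B=(P'\otimes 1,\,1\otimes Q')$ for certain $P'\in\Hom(E,E')$ and
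$Q'\in\Hom(F,F')$.
\end{lm}

\begin{proof}
Write $B=(B_1,B_2)$. We first find a $u\in G_0\otimes S_{a-1}$ with
$\Phi u=Bv$. As $I_1$ annihilates $\coker P$, we have
$B_1v=(P\otimes 1)u_0$ for some $u_0$. By hypothesis, $P\otimes 1$
annihilates $B_2v-(1\otimes Q)u_0$, so this vector equals
$\lambda\otimes h$ for some $h\in F'\otimes S$. The entries of $B_2v$ lie
in $I_2$, so $I_1$ annihilates the class of $h$ in $\coker Q$. But $I_1$
contains a non-zerodivisor on $\coker Q$, since this module is
Cohen--Macaulay and $Y_1\cap Y_2=\emptyset$. Hence $h=Qh_0$, and
$u:=u_0+\lambda\otimes h_0$ will do.

On the scheme $Y_1$ we have $\Phi u=Bv=0$, and there $Q$ is surjective
with kernel generated by $\mu$. So $u=e\otimes\mu$ on $Y_1$ for some
$e\in E\otimes S_2$, and $Pe$ vanishes on $Y_1$. The entries of $Pe$ are
thus cubics in $I_1$, which means that $Pe=P'\lambda$ for a constant
matrix $P'$. In the same way, $u=\lambda\otimes e'$ on $Y_2$ for some
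$e'\in F\otimes S_{l-1}$, and $Qe'=Q'\mu$ for a constant matrix $Q'$.

The vector $u-e\otimes\mu-\lambda\otimes e'$ has degree $a-1$ and vanishes
on $Y$, so it is zero by Lemma \ref{lm:Resolution}. Therefore
$Bv=\Phi u=(P'\lambda\otimes\mu,\,\lambda\otimes Q'\mu)$. The claim
follows because the entries of $v$ are linearly independent.
\end{proof}

\section{A construction of rank-critical spaces} \label{sec:Construction}

The idea is as follows. At a point $p\notin Y$, the vector $v(p)$ gives a
column of $\Phi$ that involves only three rows. Deleting this column and
these rows preserves singularity. It also restricts the ways in which $P$
and $Q$ can be varied. We do this at enough points to leave only the
trivial variations, and then discard rows until the matrix is square.

Fix $s\in\{1,2,3\}$ and an integer $l$ with
\[ l\geq 2s+3\quad\text{and}\quad ls\geq 8, \]
and put $q:=l+1+s$ and $n:=3l+3-s$. The values of $n$ so obtained are $22$
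and all integers $\geq 25$. Note that
\begin{equation} \label{eq:Numerics}
l\geq 7,\qquad 4s\leq q,\qquad 2q\leq 3l-1,\qquad s+q\leq 2l-2.
\end{equation}

We will successively choose $P$, points $p_1,\ldots,p_q$, the map $Q$, and
spanning vectors of a subspace $\Lambda$. Each choice is made in a dense
open subset of an affine space defined over $K$, so it can be made over
the infinite field $K$. Moreover, the condition $B\ker A\subseteq\im A$ is
closed on the set of $A\in\cA$ of maximal rank, in which the $K$-points
are dense. So $\RND$ commutes with field extension, and {\em we may assume
that $K$ is algebraically closed.}

\subsection*{The map $P$ and the points}

A general $P$ has the following properties.
\begin{enumerate}
\item[(P1)] $Y_1$ is a curve, and $P(x)$ has rank at least $2$ for all
$x\neq 0$.
\item[(P2)] For every non-zero $f\in(E')^*$, the bilinear form
$fP:(x,e)\mapsto f(P(x)e)$ on $X\times E$ has rank at least $3$. Its
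determinant is an irreducible quartic in $f$.
\item[(P3)] For general $p\in X$, the map $x\mapsto P(x)\lambda(p)$ has
rank $3$.
\end{enumerate}
Indeed, (P1) and (P2) follow from the codimensions of the generic
determinantal loci and from Bertini's theorem. Property (P3) is an open
condition on $(P,p)$. It holds when $P$ is general subject to $P(p)e=0$
for given non-zero $p$ and $e$.

Choose general $p_1,\ldots,p_q\in X$ and put $\lambda_i:=\lambda(p_i)$.
Any four of the $p_i$ are linearly independent. So are any four of the
$\lambda_i$, because the entries of $\lambda$ are linearly independent.
By (P3), the maps
\[ P_i:X/Kp_i\to E',\qquad x\mapsto P(x)\lambda_i, \]
are isomorphisms.

\subsection*{The map $Q$}

Choose $s$ disjoint four-element subsets of $\{1,\ldots,q\}$, and call
them {\em blocks}. Let $F$ be the space spanned by $\mu_1,\ldots,\mu_q$
subject only to the relations $\sum_{i\in C}\mu_i=0$, one for each block
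$C$. Then $\dim F=l+1$. Put
\[ H:=(X\otimes F)/\langle p_i\otimes\mu_i\mid 1\leq i\leq q\rangle. \]
In other words, $H$ is the quotient of $\bigoplus_i X/Kp_i$ by one
diagonal copy of $X$ for each block. We choose a general linear map
$Q:H\to F'$ and write $Q(x)u:=Q(x\otimes u)$. Thus $Q(p_i)\mu_i=0$.

\begin{lm} \label{lm:Q}
For general $Q$, the kernel of $Q(p_i)$ is $K\mu_i$ for each $i$, and
$Y_2$ is a curve disjoint from $Y_1$.
\end{lm}

\begin{proof}
Let $x\neq 0$ and suppose that $x\otimes\sum_i c_i\mu_i=0$ in $H$. Then
$c_ix\in Kp_i$ for each $i$ outside the blocks. For each block $C$ there
is a $\zeta\in X$ with $\zeta-c_ix\in Kp_i$ for all $i\in C$. These four
$p_i$ span $X/Kx$, so $\zeta=cx$ for some $c\in K$. Then $c_i=c$ for all
$i\in C$ with $x\notin Kp_i$.

It follows that the map $F\to H$, $u\mapsto x\otimes u$, is injective if
$x$ is proportional to no $p_i$, and has kernel $K\mu_i$ if $x=p_i$. The
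latter gives the first statement. In the former case, $Q(x)$ runs through
all $l\times(l+1)$-matrices as $Q$ varies, so the condition $x\in Y_2$ has
codimension $2$. This gives the second statement.
\end{proof}

Section \ref{sec:Curves} now applies, and no $p_i$ lies on $Y$. Put
$g_i:=\lambda_i\otimes\mu_i$, a non-zero multiple of $v(p_i)$, and let
$\Gamma\subseteq G_0$ be the span of the $g_i$.

\begin{lm} \label{lm:Independent}
For each $i$, the images of the $g_j$ with $j\neq i$ in
$(E/K\lambda_i)\otimes(F/K\mu_i)$ are linearly independent. In particular,
$\dim\Gamma=q$.
\end{lm}

\begin{proof}
Write $\bar\lambda_j$ for the class of $\lambda_j$ modulo $\lambda_i$.
Suppose that the image of $\sum_{j\neq i}c_jg_j$ is zero. Then
$c_j\bar\lambda_j=0$ for $j\neq i$ outside the blocks, and
$c_j\bar\lambda_j$ is constant on $C\setminus\{i\}$ for each block $C$.
Any two of the $\bar\lambda_j$ with $j\neq i$ are linearly independent, so
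all $c_j$ vanish.
\end{proof}

\begin{lm} \label{lm:Rigid}
For general $Q$ the following holds. Suppose that $P'\in\Hom(E,E')$,
$Q'\in\Hom(F,F')$, and $\xi_1,\ldots,\xi_q\in X$ satisfy
\[ P'\lambda_i=P(\xi_i)\lambda_i\quad\text{and}\quad
   Q'\mu_i=Q(\xi_i)\mu_i\quad\text{for all } i. \]
Then $P'=P(\zeta)$ and $Q'=Q(\zeta)$ for some $\zeta\in X$.
\end{lm}

\begin{proof}
Each block $C$ gives a direct summand
$H_C:=(\bigoplus_{i\in C}X/Kp_i)/X$ of $H$. The $\lambda_i$ with $i\in C$
form a basis of $E$, so
\[ \sigma_C:\Hom(E,E')/P(X)\to H_C,\qquad
   P'\mapsto(P_i^{-1}P'\lambda_i)_{i\in C}, \]
is an isomorphism of $8$-dimensional spaces. The maps $Q\sigma_C$ are $s$
independent general maps to the $l$-dimensional space $F'$. As $ls\geq 8$,
their common kernel is zero.

Under the hypothesis of the lemma,
\[ Q\sigma_C(P')=\sum_{i\in C}Q(\xi_i)\mu_i=Q'\sum_{i\in C}\mu_i=0 \]
for every block $C$. Hence $P'=P(\zeta)$ for some $\zeta$. Then
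$\xi_i\equiv\zeta$ modulo $p_i$, so $Q'\mu_i=Q(\zeta)\mu_i$ for all $i$.
\end{proof}

\subsection*{The square matrices}

Put $\Xi_i:=\Phi(X)g_i$, which is isomorphic to $X/Kp_i$, and
$\Xi:=\sum_i\Xi_i$. For $x\neq 0$ define
\[ D_x:=\bigoplus_{i:\ x\notin Kp_i}X/(Kp_i+Kx),\qquad
   \Theta_x:D_x\to G_2,\quad
   (\xi_i)\mapsto\sum_i\Psi(x)\Phi(\xi_i)g_i. \]
Call a subset of $\PP^3$ {\em small} if it lies in a closed set of
dimension at most one, contains no $p_i$, and meets $Y$ in finitely many
points. The following lemma is proved at the end of this section.

\begin{lm} \label{lm:Theta}
For general $Q$, the map $\Theta_x$ is injective for all $x$ outside a
small set.
\end{lm}

If $\sum_i\Phi(\xi_i)g_i=0$, then the lemma gives $\xi_i\in Kp_i+Kx$ for
general $x$, and hence $\xi_i\in Kp_i$. So $\Xi=\bigoplus_i\Xi_i$ has
dimension $3q$.

Let $\Lambda\subseteq G_1$ be a general subspace of dimension $3l-1-2q$,
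and put $N:=\Xi\oplus\Lambda$. For fixed $x$, the map $\Psi(x)$ is
surjective and $\dim G_2/\Psi(x)\Xi\geq 3l-2q$. So the condition that
$\Lambda\to G_2/\Psi(x)\Xi$ is not injective has codimension at least $2$.
Together with Lemma \ref{lm:Theta}, this shows that for all $x$ outside a
small set
\begin{equation} \label{eq:Kernel}
N\cap\ker\Psi(x)=\begin{cases}
  \Phi(x)\Gamma &\text{if $x$ is proportional to no $p_i$,}\\
  \Xi_i+\Phi(p_i)\Gamma &\text{if } x=p_i.
\end{cases}
\end{equation}

Both $G_0/\Gamma$ and $G_1/N$ have dimension $4l+4-q=n$, and we identify
each of them with $V$. Since $\Phi(x)\Gamma\subseteq N$, the map $\Phi(x)$
induces a map
\[ A(x):G_0/\Gamma\to G_1/N. \]
Our space is $\cA:=\{A(x)\mid x\in X\}$.

\begin{proof}[Proof of Proposition \ref{prop:Upper}]
Clearly $\dim\cA\leq 4$. Let $x$ be general. If $\Phi(x)z\in N$, then
$\Phi(x)z\in\Phi(x)\Gamma$ by \eqref{eq:Kernel}, so $z\in\Gamma+Kv(x)$.
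Also $v(x)\notin\Gamma$, because the entries of $v$ are linearly
independent. So the class of $v(x)$ spans $\ker A(x)$, and $\cA$ has rank
$n-1$.

Now take an element of $\RND(\cA)$, and lift it to a map $B:G_0\to G_1$
with $B\Gamma=0$. For general $x$ we have $Bv(x)\in\im\Phi(x)+N$, and
hence
\begin{equation} \label{eq:Generic}
\Psi(x)Bv(x)\in\Psi(x)N.
\end{equation}

We first make \eqref{eq:Generic} polynomial. Let $\cD$ be the cokernel of
the map $\cO(-1)^q\to N\otimes\cO$ given by $\Phi g_1,\ldots,\Phi g_q$.
It is the direct sum of $\Lambda\otimes\cO$ and the sheaves
$((X/Kp_i)\otimes\cO)/\cO(-1)$. Each of the latter has projective
dimension one and is locally free away from the point $p_i$. So $\cD$ is
reflexive, and it is locally free near $Y$. The map $\Psi$ induces a map
\[ \psi:\cD\to G_2\otimes\cO(1). \]
By \eqref{eq:Kernel}, $\psi$ is the inclusion of a subbundle away from
the $p_i$ and a small set. By \eqref{eq:Generic}, $\Psi Bv$ is therefore
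the image of a section of $\cD(a)$ defined outside a closed set of
codimension at least two. This section extends to $\PP^3$ by reflexivity.
As $H^1(\cO(a-1))=0$, it lifts to an $\eta\in N\otimes S_a$, and
\[ \Psi\eta=\Psi Bv. \]

Next we restrict to $Y$, where $v$ vanishes. The map $\psi$ is the
inclusion of a subbundle at all but finitely many points of $Y$, and $Y$
has no embedded points. So the image of $\eta$ in $\cD(a)|_Y$ is zero.
This means that $\eta=\sum_i\kappa_i\Phi g_i$ on $Y$, for certain
$\kappa_i\in H^0(\cO_Y(a-1))$. By Lemma \ref{lm:Resolution}, the
$\kappa_i$ lift to $S_{a-1}$, and then
\[ \eta-\sum_i\kappa_i\Phi g_i=Mv \]
for some linear map $M:G_0\to N$. Put $B':=B-M$. Then $\Psi B'v=0$, so by
Lemma \ref{lm:Flex}
\[ B'=(P'\otimes 1,\,1\otimes Q'). \]

Finally we evaluate at $p_i$. The vector $B'g_i=-Mg_i$ lies in $N$ and is
annihilated by $\Psi(p_i)$. By \eqref{eq:Kernel} there are $\xi_i\in X$
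and $z\in\Gamma$ with $B'g_i=\Phi(\xi_i)g_i+\Phi(p_i)z$. That is,
\begin{equation} \label{eq:AtPoint}
\Phi(p_i)z=\bigl((P'-P(\xi_i))\lambda_i\otimes\mu_i,\
   \lambda_i\otimes(Q'-Q(\xi_i))\mu_i\bigr).
\end{equation}
The second component shows that $1\otimes Q(p_i)$ annihilates the image of
$z$ in $(E/K\lambda_i)\otimes F$. So $z$ maps to zero in
$(E/K\lambda_i)\otimes(F/K\mu_i)$, and $z\in Kg_i$ by Lemma
\ref{lm:Independent}. Hence both sides of \eqref{eq:AtPoint} vanish.

Lemma \ref{lm:Rigid} now gives $B'=\Phi(\zeta)$ for some $\zeta\in X$.
Since $B-B'$ maps into $N$, our element of $\RND(\cA)$ equals $A(\zeta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:Theta}]
Fix $x\neq 0$. For $f\in(E')^*$ put $f_i:=fP_i$, a linear form on
$X/Kp_i$. For $\xi=(\xi_i)\in D_x$ put
\[ t_i:=f_i(\xi_i)x-f_i(x)\xi_i\in X/Kp_i,\qquad
   \tau_f(\xi):=\sum_i t_i\otimes\mu_i\in H, \]
where $t_i:=0$ if $x\in Kp_i$. Then
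$(f\otimes 1)\Theta_x(\xi)=Q(\tau_f(\xi))$. Let $\rho(\xi)\leq 3$ be the
rank of $f\mapsto\tau_f(\xi)$. The equation $\Theta_x(\xi)=0$ imposes
$l\rho(\xi)$ independent linear conditions on $Q$.

We use the following count. Suppose that each non-zero $\xi$ in a cone of
dimension $d$ imposes at least $c$ conditions. Then the $Q$ that satisfy
the conditions for some such $\xi$ form a set of codimension at least
$c-d+1$.

\medskip\noindent
{\em The kernel of $\tau_f$.} Let $f\neq 0$ and suppose that
$\tau_f(\xi)=0$. Then $t_i=0$ outside the blocks. For each block $C$ there
is a $\zeta_C\in X$ that represents $t_i$ for all $i\in C$. Since
$f_i(t_i)=0$ and the $\lambda_i$ with $i\in C$ span $E$, we find that
$fP(\zeta_C)=0$. By (P2), the tuple $(t_i)$ therefore lies in a space of
dimension at most $s$ that depends only on $f$. This space is zero if
$\det(fP)\neq 0$.

The map $\xi_i\mapsto t_i$ on the $i$-th summand of $D_x$ is injective if
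$f_i(x)\neq 0$, and has a one-dimensional kernel otherwise. If $f_i(x)=0$
for four indices $i$, then $fP(x)=0$. Hence
\begin{equation} \label{eq:KerTau}
\dim\ker\tau_f\leq\begin{cases}
  s+3 &\text{if } fP(x)\neq 0,\\
  s+q &\text{if } fP(x)=0.
\end{cases}
\end{equation}
By (P1), the second case occurs only for $x\in Y_1$, and then for a single
$f$ up to scalars.

\medskip\noindent
{\em If $\xi\neq 0$, then $\rho(\xi)\geq 2$.} Otherwise $\tau_f(\xi)=0$
for all $f$ in a two-dimensional space. By (P2), a general $f$ in that
space has $\det(fP)\neq 0$. So all $t_i$ vanish for general $f$, and hence
for every $f$, in that space. But if $\xi_i\neq 0$, then $x$ and $\xi_i$
are independent modulo $p_i$, and $f\mapsto t_i$ has rank $2$. Its kernel
is then one-dimensional, a contradiction.

\medskip\noindent
{\em The count at a fixed point.} The $\xi$ with $\rho(\xi)=3$ form a cone
of dimension at most $2q\leq 3l-1$. By \eqref{eq:KerTau} and
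\eqref{eq:Numerics}, those with $\rho(\xi)=2$ form a cone of dimension at
most $\max(s+5,\,s+q)\leq 2l-2$. So for every $x$, the $Q$ for which
$\Theta_x$ is not injective form a set of codimension at least $2$.
Consequently, for general $Q$, the points $x$ at which $\Theta_x$ is not
injective form a constructible set of dimension at most one. This set
avoids $Y_1$ and the $p_i$, neither of which depends on $Q$.

\medskip\noindent
{\em The count along $Y_2$.} It remains to show that this set meets $Y_2$
in finitely many points. Fix $x\notin Y_1$, proportional to no $p_i$, and
a non-zero $\gamma\in(F')^*$. By the proof of Lemma \ref{lm:Q}, the $Q$
with $\gamma Q(x)=0$ form a linear space $\mathcal{Q}$ of codimension
$l+1$. For $Q\in\mathcal{Q}$, the row $\gamma Q$ is an arbitrary linear
form on $\bar H:=H/(x\otimes F)$, and the other $l-1$ rows are arbitrary
linear forms on $H$.

The space $\bar H$ is the quotient of $D_x$ by one diagonal copy of $X/Kx$
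for each block. The image of $\tau_f(\xi)$ in $\bar H$ is the class of
$(-f_i(x)\xi_i)_i$. Let $\bar\rho(\xi)$ be the dimension of the span of
these images as $f$ varies. Then $\xi$ imposes
$(l-1)\rho(\xi)+\bar\rho(\xi)$ conditions on $\mathcal{Q}$. There are
three cases.
\begin{enumerate}
\item The $\xi$ with $\rho=2$ form a cone of dimension at most $2(l-1)$,
as we have seen.
\item The $\xi$ with $\rho=\bar\rho=3$ form a cone of dimension at most
$2q<3l$.
\item Suppose that $\rho=3$ and $\bar\rho\leq 2$. Then for some $f\neq 0$
the tuple $(f_i(x)\xi_i)_i$ lies in the sum of the diagonal copies, which
has dimension at most $3s$. At most three of the $f_i(x)$ vanish. So these
$\xi$ form a cone of dimension at most $2+3s+6\leq 3(l-1)$.
\end{enumerate}
In each case the dimension is at most the number of conditions. So the
$Q\in\mathcal{Q}$ for which $\Theta_x$ is not injective have codimension
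at least $1$ in $\mathcal{Q}$, and at least $l+2$ in $\Hom(H,F')$. The
pairs $(x,\gamma)$, both taken up to scalars, form a variety of dimension
$3+(l-1)=l+2$. Hence for general $Q$ there are only finitely many points
$x\in Y_2$ at which $\Theta_x$ is not injective.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:AllRanks}]
The lower bound is Theorem \ref{thm:Lower}. For the upper bound, let $\cA$
be a space of $(r+1)\times(r+1)$-matrices as in Proposition
\ref{prop:Upper}. The kernels of its elements of rank $r$ span $K^{r+1}$.
Indeed, if a linear form $\phi\neq 0$ vanished on all of them, then
$\RND(\cA)$ would contain $c\phi$ for every $c\in K^{r+1}$, whereas
$\dim\RND(\cA)\leq 4$. Dually, their images intersect in zero.

Pad $\cA$ with zero rows and columns to size $n\times n$, and let
$(B_{ij})_{i,j=1,2}$ be a rank-neutral direction of the resulting space,
in block form. Then $B_{11}\in\RND(\cA)=\cA$ and $B_{22}=0$. Moreover,
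$B_{21}$ annihilates all the kernels above, and $B_{12}$ maps into all the
images, so both are zero. The padded space is therefore rank-critical.
\end{proof}

\section{Conclusion and further questions} \label{sec:Conclusion}

Over an infinite field, the sequence $m_n$ is eventually equal to $4$. The
minimum is attained by spaces that satisfy the linear criterion
$\RND(\cA)=\cA$ of \cite{Draisma06}. The following problems remain.

\begin{enumerate}
\item Determine $m_n$ for $5\leq n\leq 24$, $n\neq 22$. Here we only have
$4\leq m_n\leq n$. The threshold $25$ comes from the inequalities
$l\geq 2s+3$ and $ls\geq 8$, and I do not claim that it is optimal.

\item Determine the behaviour of $m_n$ over a fixed finite field. The
proof of Theorem \ref{thm:Lower} needs $|K|>r$, and the construction needs
enough rational points to make general choices.

\item Decide whether every $d\geq 4$ occurs as the dimension of a maximal
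singular space of $n\times n$-matrices for all sufficiently large $n$.
\end{enumerate}

\end{document}
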